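\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Disc}{\mathsf{Disc}}
\newcommand{\Grpd}{\mathsf{Grpd}}
\newcommand{\Skel}{\mathsf{Skel}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\SMon}{\Sigma\mathsf{Mon}}
\newcommand{\SGrp}{\Sigma\mathsf{Grp}}
\newcommand{\Mono}{\mathsf{Mon}_0}
\newcommand{\two}{\mathbf 2}
\newcommand{\I}{\mathbf I}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
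\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Pretorsion theories in $\Cat$]{The structure of pretorsion theories in the category of small categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every pretorsion theory in the category of small categories is of one of three kinds: its torsion arrows are almost closed under factors, or its torsion parts are sums of full subcategories, or its reflector does nothing but identify objects. From this we deduce the complete list of the pretorsion theories whose trivial objects are groupoids, and the complete list of those for which all prekernels and precokernels exist. The second list contains both of the previously known examples. Apart from the obvious theories, it consists of two families and exactly three exceptional theories, one of which is formed by groupoids and skeletal categories.
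\end{abstract}

\maketitle

\section{Introduction}

We prove a structure theorem for arbitrary pretorsion theories in the category $\Cat$ of small categories, and we classify these theories in two settings that cover the known examples. Pretorsion theories were introduced by Facchini, Finocchiaro and Gran \cite{FF,FFG}. They are pairs $(\cT,\cF)$ that behave like Dickson's torsion theories \cite{Di}, with the class $\cZ=\cT\cap\cF$ of trivial objects in the role of zero. They have since been studied in lextensive, abelian, prenormal and semiexact categories (see \cite{BCG,CF,MM,CJM}). In $\Cat$ we know of two non-obvious examples in the literature. Xarez \cite{Xa} showed that symmetric and antisymmetric categories form a pretorsion theory, and Borceux, Campanini, Gran and Tholen \cite{BCGT} proved the same for groupoids and skeletal categories. Our aim is to find out which other theories there are.

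Write $tX\subseteq X$ for the torsion part of a category $X$ and $X\to fX$ for its torsion-free reflection. The main result (Theorem~\ref{trichotomy}) makes no assumption on $\cZ$. It says that at least one of the following holds for all $X$ simultaneously:
\begin{enumerate}
\item[(a)] if $hk$ is in $tX$, then so are $km$ and $m'h$ for suitable $m,m'$ in $tX$;
\item[(b)] the connected components of $tX$ are full subcategories of $X$;
\item[(c)] $fX$ is obtained from $X$ by identifying objects.
\end{enumerate}
The idea is that a single pair of parallel arrows identified by $f$ can be inserted in the middle of any factorization of any torsion arrow. Condition (a) holds, for instance, when $tX$ is closed under factors, and we construct all the theories with this property (Theorem~\ref{factorial}).

Two classifications follow. Theorem~\ref{groupoids} lists all the pretorsion theories whose trivial objects are groupoids. Most of them correspond bijectively to the epireflective classes of directly finite categories that are closed under extensions, in close analogy with Dickson's theorem. Theorem~\ref{semiexact} lists all the pretorsion theories for which every functor has a $\cZ$-prekernel and a $\cZ$-precokernel, which is the setting of Grandis and Janelidze \cite{GJ}. Only five classes of trivial objects can occur there. The theory of \cite{Xa} belongs to a family, whereas the theory of \cite{BCGT} is one of exactly three exceptions. We also determine which classes are torsion classes, and which are torsion-free classes, of non-degenerate theories (Corollary~\ref{occur}).

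For an arbitrary $\cZ$ we obtain the structure theorem but not a list. Example~\ref{exotic} shows that, in this generality, (a) cannot be strengthened to closure under factors.

\section{Basic facts and definitions}

Subcategories of $\Cat$ are always full and replete, and we call them \emph{classes}. Morphisms inside a small category are called \emph{arrows}, and monoids are categories with one object. We write $\two$ for the category $0\to1$, and $\I$ for the category generated by an isomorphism $0\to 1$. The subcategory of isomorphisms of $X$ is $\core X$. We will use the following classes:
\begin{itemize}
\item $\Disc$ and $\Grpd$, the discrete categories and the groupoids;
\item $\SMon$ and $\SGrp$, the sums of monoids and the sums of groups;
\item $\Mono$, the categories with at most one object;
\item $\Skel$, the categories in which isomorphic objects are equal;
\item $\Sym$, the categories in which $X(x,z)\ne\emptyset$ implies $X(z,x)\neq\emptyset$.
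\end{itemize}
The largest subcategory $sX$ of $X$ that lies in $\Sym$ is the sum of the strongly connected components of $X$.

Given classes $\cT$ and $\cF$, put $\cZ=\cT\cap\cF$ and call a functor \emph{trivial} if it factors through a member of $\cZ$. Kernels and cokernels relative to trivial functors are called \emph{$\cZ$-prekernels} and \emph{$\cZ$-precokernels}. The pair $(\cT,\cF)$ is a \emph{pretorsion theory} \cite{FFG} if all functors from $\cT$ to $\cF$ are trivial and every $X$ is the middle term of a sequence $T\to X\to F$, with $T\in\cT$ and $F\in\cF$, in which the first functor is a $\cZ$-prekernel of the second and the second is a $\cZ$-precokernel of the first. We will work with the following reformulation.

\begin{proposition}[{\cite[Section 3]{FFG}, \cite[2.3--2.6]{GrJ}}]\label{criterion}
A pair $(\cT,\cF)$ is a pretorsion theory if and only if $\cT$ is monocoreflective, with counit $tX\to X$, the class $\cF$ is epireflective, with unit $\eta_X\colon X\to fX$, we have $t(\cF)\subseteq\cF$ and $f(\cT)\subseteq\cT$, and for every $X$ the first of the squares
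$$\xymatrix{tX\ar[r]\ar[d]&X\ar[d]^{\eta_X}&&tX\ar[r]\ar[d]&X\ar[d]^{\eta_X}\\ tfX\ar[r]&fX&&ftX\ar[r]&fX}$$
is a pullback and the second is a pushout.
\end{proposition}

We regard $tX$ as a subcategory of $X$, so that the last two conditions read
$$\text{(P)}\quad tX=\eta_X^{-1}(tfX),\qquad\qquad \text{(Q)}\quad fX=X\amalg_{tX}ftX.$$
In a pretorsion theory, $tfX$ and $ftX$ lie in $\cZ$, and (P) and (Q) give
\begin{equation}\label{orth}
\cT=\{\,X\mid fX\in\cT\,\},\qquad \cF=\{\,X\mid tX\in\cF\,\}.
\end{equation}
The pairs $(\cT,\Cat)$ with $\cT$ monocoreflective, and $(\Cat,\cF)$ with $\cF$ epireflective, are always pretorsion theories.

The \emph{image} of a functor is the subcategory generated by its values. A class $\cT$ is monocoreflective if and only if it is closed under sums and images; $tX$ is then generated by all the subcategories of $X$ that lie in $\cT$. Every functor $X\to Y$ sends $tX$ into $tY$.

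\begin{lemma}\label{coreflective}
Let $\cT\neq\{\emptyset\}$ be monocoreflective.
\begin{enumerate}
\item[(a)] $tX$ contains all the objects of $X$, and $\cT$ is closed under summands.
\item[(b)] Either $\cT=\Cat$ or $\cT\subseteq\Sym$.
\item[(c)] Either $\Grpd\subseteq\cT$ or $\cT\subseteq\SMon$.
\item[(d)] If $\N\in\cT$, then $\SMon\subseteq\cT$. If $\Z\in\cT$, then $\SGrp\subseteq\cT$.
\end{enumerate}
\end{lemma}

\begin{proof}
The terminal category and the non-empty summands of a non-empty category $M$ are images of $M$. This gives (a). Arrows, isomorphisms, endomorphisms and automorphisms are represented by $\two$, $\I$, $\N$ and $\Z$, and (d) follows. Let $M\in\cT$ have an arrow $x\to z$ with $x\neq z$. If $M(z,x)=\emptyset$, then $M$ maps onto $\two$, by sending $w$ to $1$ exactly when $M(z,w)\neq\emptyset$; hence $\cT=\Cat$. Otherwise $M$ maps onto $\I$, by sending only $x$ to $0$; hence $\Grpd\subseteq\cT$.
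\end{proof}

Being locally presentable, $\Cat$ is complete, well-powered and co-well-powered \cite{AR}. Thus a class is epireflective if and only if it is closed under products and extremal subobjects \cite[Section 16]{AHS}. In particular, epireflective classes are closed under regular subobjects, and the categories orthogonal to a given class of epimorphisms form an epireflective class. Functors to $\I$ correspond to sets of objects. Hence full subcategories are regular subobjects, and epimorphisms are surjective on objects. They need not be surjective on arrows \cite{Is}, and we will control them by a familiar conjugation argument.

\begin{lemma}\label{natural}
Let $A,B$ be presheaves on a small category $U$, and let $\alpha_w\colon A(w)\to B(w)$, $w\in U$, be arbitrary maps. The arrows along which $\alpha$ is natural form a regular subobject of $U$. In particular, the following are regular subobjects: the identities of a category, the centralizer of an element of a monoid, and any subgroup of a group.
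\end{lemma}

\begin{proof}
Consider the presheaf of abelian groups $G=\Z A\oplus\Z B$, and its conjugate $G'$ under the automorphisms $(a,b)\mapsto(a,b+\alpha_wa)$ of the groups $G(w)$. These two functors take values in a small category, and $G(c)=G'(c)$ exactly when $\alpha$ is natural along $c$.

For the identities, let $A(w)$ be the set of arrows with domain $w$, let $B=A\times\{0,1\}$, and put $\alpha(a)=(a,1)$ if $a$ is an identity and $\alpha(a)=(a,0)$ otherwise. For the centralizer of $e$, let $A=B=U$ and $\alpha(x)=xe$. For a subgroup $H$, let $A=H\backslash U$ and let $\alpha\colon A\to\{0,1\}$ be the characteristic function of the coset $H$.
\end{proof}

\begin{lemma}\label{reflective}
If $\cF$ is epireflective, then $\cF\subseteq\Mono$ or $\Disc\subseteq\cF$. In the second case, a sum lies in $\cF$ if and only if its summands do, and $\eta_X$ never identifies objects from different connected components of $X$.
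\end{lemma}

\begin{proof}
If some member of $\cF$ has two objects, its powers have arbitrarily many. Passing to full subcategories and then to identities, we get $\Disc\subseteq\cF$. The functor from $X$ to its set of components then factors through $\eta_X$. Summands are full subcategories, and a sum of non-empty categories $X_j$, $j\in J$, is a retract of $J\times\prod_jX_j$.
\end{proof}

Let $\sim$ be an equivalence relation on the objects of $X$, and let $X\to X/{\sim}$ be the universal functor that identifies equivalent objects. Arrows of $X/{\sim}$ are words $g_n\cdots g_1$ in arrows of $X$, with $\operatorname{cod}g_i\sim\operatorname{dom}g_{i+1}$. Each arrow has a unique \emph{reduced} representative, in which no letter is an identity and no adjacent letters are composable in $X$. Two mutually inverse reduced words must cancel letter by letter in both orders, so the invertible arrows of $X/{\sim}$ are those of $(\core X)/{\sim}$. In particular, $X\to X/{\sim}$ is faithful and reflects isomorphisms; see \cite{BCGT}. We say that a reflector $f$ \emph{only identifies objects} if every $\eta_X$ has the form $X\to X/{\sim}$.

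\begin{proposition}\label{faithful}
Let $\cF$ be epireflective. If all the units $\eta_X$ are faithful, then $f$ only identifies objects.
\end{proposition}

\begin{proof}
Let $\sim$ be the kernel of $\eta_X$ on objects. The induced functor $X/{\sim}\to fX$ is the unit at $X/{\sim}$, and it is bijective on objects. So we may assume that $X$ is a subcategory of $U=fX$ with the same objects, and we must show that $X=U$.

Suppose that $d\colon x\to y$ is in $U$ but not in $X$. Form $X'$ by adding to $X$ an object $*$, with no outgoing arrow except its identity, and with
$$X'(w,*)=U(w,y)\amalg_{X(w,y)}U(w,y)\qquad(w\in X).$$
Write $c^1,c^2$ for the two copies of $c\in U(w,y)$. Then $1_y^1=1_y^2$ and $d^1\neq d^2$. Put $\eta'=\eta_{X'}$, and let $\varphi\colon U\to fX'$ extend the restriction of $\eta'$ to $X$. For $i=1,2$, the maps
$$U(w,y)\to fX'(\varphi w,\eta'*),\qquad c\mapsto\eta'(c^i),$$
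are natural along the arrows of $X$. Since $X\to U$ is an epimorphism, Lemma~\ref{natural} shows that they are natural along all arrows of $U$. Therefore $\eta'(d^1)=\eta'(1_y^1)\varphi(d)=\eta'(d^2)$, and $\eta'$ is not faithful, a contradiction.
\end{proof}

\section{Factorial torsion classes}

\begin{definition}
A \emph{face} of $X$ is a subcategory $A$ containing all the objects and such that $hk\in A$ implies $h,k\in A$. A monocoreflective class is \emph{factorial} if $tX$ is a face of $X$ for every $X$.
\end{definition}

For instance, $\Sym$ and $\Cat$ are factorial. The faces of $X$ are the inverse images of $1$ under functors to the multiplicative monoid $\{1,0\}$, so they are regular subobjects. They contain all isomorphisms. Intersections and inverse images of faces, and faces of faces, are again faces. Given a functor $X\to Y$ and a face $A$ of $Y$, we write $X_A$ for the inverse image of $A$. The next lemma makes explicit that the inclusion of a face is exponentiable (cf.\ \cite{Co}).

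\begin{lemma}\label{expo}
Let $A$ be a face of $Y$.
\begin{enumerate}
\item[(a)] For every $B$ there is a functor $W\to Y$, with $W_A=B\times A$, such that for every $X\to Y$ restriction gives a bijection between functors $X\to W$ over $Y$ and functors $X_A\to B$.
\item[(b)] Let $X\to Y$ be a functor, let $X_A\to A'\to A$ be a factorization of its restriction, and put $Q=X\amalg_{X_A}A'$. Then $A'\to Q_A$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The objects of $W$ are those of $B\times Y$. An arrow $(b,y)\to(b',y')$ is either an arrow of $B\times A$, or an arrow $y\to y'$ of $Y$ that is not in $A$. Arrows of the first kind compose in $B\times A$. All other composites are computed in $Y$, and are of the second kind because $A$ is a face. The bijection is clear from this description.

(b) By (a), functors $Q_A\to B$ correspond to functors $Q\to W$ over $Y$. These correspond to compatible pairs of functors $X_A\to B$ and $A'\to B$, that is, to functors $A'\to B$. Now apply the Yoneda lemma.
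\end{proof}

\begin{theorem}\label{factorial}
Let $\cT_0$ be a factorial class, with coreflector $t_0$, and let $\cF_0$ be any epireflective class. Then $\cF=\{X\mid t_0X\in\cF_0\}$ is epireflective. If $f$ is its reflector and $\cT=\{X\mid fX\in\cT_0\}$, then $(\cT,\cF)$ is a pretorsion theory, $\cT$ is factorial and contains $\cT_0$, and $\cT\cap\cF=\cT_0\cap\cF_0$. Every pretorsion theory with a factorial torsion class arises in this way.
\end{theorem}

\begin{proof}
An epimorphism $M\to M'$ with $M\in\cT_0$ factors through the regular subobject $t_0M'$, so $M'\in\cT_0$. In particular, the $\cF_0$-reflection $f_0M$ lies in $\cT_0$. Hence $X$ is orthogonal to all the epimorphisms $M\to f_0M$, $M\in\cT_0$, if and only if $t_0X$ is, and this happens if and only if $t_0X\in\cF_0$. Thus $\cF$ is epireflective, and the first remark also gives $\cT_0\subseteq\cT$.

Fix $X$, and put $Y=fX$, $A=t_0Y$ and $P=X_A$. Then $A\in\cT_0\cap\cF_0\subseteq\cF$. We claim that $P\to A$ is the $\cF$-reflection of $P$. Given $B\in\cF$, take $W$ as in Lemma~\ref{expo}(a). Since $t_0W\subseteq W_A=B\times A$ and $B\times A\in\cF$, we have $t_0W=t_0(B\times A)\in\cF_0$. So $W\in\cF$. Functors $P\to B$ correspond to functors $X\to W$ over $Y$, hence to sections of $W\to Y$, hence to functors $A\to B$. This proves the claim.

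It follows that $P\in\cT$. If $M\in\cT$, every functor $fM\to Y$ lands in $A$, so every functor $M\to X$ lands in $P$. Hence $\cT$ is monocoreflective, and $tX=P$ is a face. On $\cF$ the functors $t$ and $t_0$ agree, which gives $t(\cF)\subseteq\cF$ and (P). Also $f(\cT)\subseteq\cT_0\subseteq\cT$. Finally, let $Q=X\amalg_PA$. By Lemma~\ref{expo}(b), $t_0Q\subseteq Q_A=A$, so $t_0Q=A$ and $Q\in\cF$. Every functor from $X$ to a member of $\cF$ extends uniquely to $Q$, by the claim. Thus $Q=fX$, which is (Q).

Clearly $\cT\cap\cF=\cT_0\cap\cF=\cT_0\cap\cF_0$. For the last assertion, take $\cT_0=\cT$ and $\cF_0=\cF$, and use \eqref{orth}.
\end{proof}

When the trivial objects are groupoids, the torsion-free classes have an intrinsic description. A category $Y$ is \emph{directly finite} if $hk=1$ implies $kh=1$, that is, if $\core Y$ is a face. A class $\cF$ of directly finite categories is \emph{closed under extensions} if $X\in\cF$ whenever there is a functor $X\to Y$ with $Y\in\cF$ and $X_{\core Y}\in\cF$.

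\begin{proposition}\label{dickson}
The assignment $(\cT,\cF)\mapsto\cF$ is a bijection between the pretorsion theories with $\cT$ factorial and $\cZ\subseteq\Grpd$, and the epireflective classes of directly finite categories that are closed under extensions. One has $\cT=\{X\mid fX\in\Grpd\}$ and $\cZ=\cF\cap\Grpd$.
\end{proposition}

\begin{proof}
Let $(\cT,\cF)$ be such a theory. For $Y\in\cF$, the face $tY$ is a groupoid, so $tY=\core Y$ and $Y$ is directly finite. The formulas for $\cT$ and $\cZ$ follow from this and \eqref{orth}. If $X\to Y$ is a functor with $Y\in\cF$ and $P=X_{\core Y}\in\cF$, then $tX\subseteq P$. Hence $tX=tP\in\cF$, and $X\in\cF$.

Conversely, let $\cF$ be a class as in the statement, and define $\cT$ by the formula. Fix $X$, and put $Y=fX$, $A=\core Y$ and $P=X_A$. The face $A$ lies in $\cF$, so $P\to A$ factors through $fP$. For $Q=X\amalg_PfP$, Lemma~\ref{expo}(b) gives $Q_A=fP$. Thus $Q\in\cF$ by closure under extensions. Hence $Q$ is the reflection $Y$ of $X$, and $fP=A$. So $P\in\cT$. Every functor from a member of $\cT$ to $X$ lands in $P$, and therefore $tX=P$. All the conditions of Proposition~\ref{criterion} now hold.
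\end{proof}

\section{The three kinds of pretorsion theories}

\begin{definition}
A monocoreflective class $\cT$ is \emph{almost factorial} if, whenever $hk\in tX$, there are $m,m'\in tX$ with $km\in tX$ and $m'h\in tX$. It is \emph{componentwise full} if, for every $X$, the connected components of $tX$ are full subcategories of $X$.
\end{definition}

We need a construction of the type used for Rees matrix semigroups and Morita contexts. Take categories $D$ and $K$, objects $x,z$ of $D$ and $p,q$ of $K$, and any map $\gamma\colon K(p,q)\to D(x,z)$. The \emph{sandwich} $S(D,K,\gamma)$ is the category generated by $D$, $K$ and two arrows $b\colon x\to p$, $a\colon q\to z$, with the relations
$$a\kappa b=\gamma(\kappa)\qquad(\kappa\in K(p,q)).$$
Its arrows are the formal words
$$d,\qquad \kappa,\qquad \kappa bd,\qquad da\kappa,\qquad \kappa bda\kappa'\qquad(d\in D,\ \kappa,\kappa'\in K).$$
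Indeed, two such words are composed by multiplying the letters that meet and replacing a resulting subword $a\kappa b$ by $\gamma(\kappa)$. Subwords of this form never overlap, so the composition is associative, and the category so obtained has the required universal property. In particular, $D$ is a full subcategory of the sandwich.

\begin{lemma}\label{key}
Let $(\cT,\cF)$ be a pretorsion theory for which some unit $\eta_K$ is not faithful. Suppose that an arrow $g\colon x\to z$ of $tY$ factors in $Y$ through an object $y$ that is not in the connected component of $x$ in $tY$. Then $tY$ contains every arrow $x\to z$ of $Y$, and $\N\in\cT$.
\end{lemma}

\begin{proof}
Write $g=hk$ with $k\colon x\to y$, and let $M\in\cT$ be the component of $x$ in $tY$. Let $D$ be obtained from $M$ by freely adjoining an arrow $g'\colon x\to z$. Choose distinct arrows $\kappa_1,\kappa_2\colon p\to q$ of $K$ with the same image under $\eta_K$. Put $\gamma(\kappa_1)=g'$, and $\gamma(\kappa)=g$ for $\kappa\ne\kappa_1$, and let $S=S(D,K,\gamma)$. By naturality of $\eta$,
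$$\eta_S(g')=\eta_S(a\kappa_1b)=\eta_S(a\kappa_2b)=\eta_S(g).$$
Since $g\in M\subseteq tS$, condition (P) gives $g'\in tS$.

There is a functor $S\to Y$ that is the inclusion on $M$, is constant at $y$ on $K$, and sends $g',b,a$ to $g,k,h$. It maps $tS$ into $tY$. Hence no arrow of $tS$ joins an object of $D$ and an object of $K$. The full subcategory of $tS$ on the objects of $D$ is therefore a summand of $tS$, and lies in $\cT$. It is contained in $D$ and contains $M$ and $g'$, so it equals $D$. Thus $D\in\cT$.

Every arrow $x\to z$ of $Y$ is the image of $g'$ under a functor $D\to Y$, so it lies in $tY$. Moreover, $D$ maps onto $\N$, by sending $M$ to $0$ and $g'$ to $1$.
\end{proof}

\begin{theorem}\label{trichotomy}
Every pretorsion theory $(\cT,\cF)$ in $\Cat$ satisfies at least one of the following conditions:
\begin{enumerate}
\item[(a)] $\cT$ is almost factorial;
\item[(b)] $\cT$ is componentwise full;
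\item[(c)] $f$ only identifies objects.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume that (a) and (c) fail. Then $\cT$ is neither $\{\emptyset\}$ nor $\Cat$, so $\cT\subseteq\Sym$. Hence any two objects in the same component of a torsion part are joined by torsion arrows in both directions. By Proposition~\ref{faithful}, some unit is not faithful, and Lemma~\ref{key} is available. Fix an arrow $g=hk\colon x\to z$ of some $tX$ for which the condition in the definition of almost factorial fails.

We first show that $\N\in\cT$. Let $Y$ be the sandwich of $tX$ and the terminal category $\{y\}$, with $\gamma(1_y)=g$, so that $g=ab$ in $Y$. If $y$ were in the component of $x$ in $tY$, then $tY$ would contain arrows $bm$ and $m'a$ with $m,m'\in tX$. The functor $Y\to X$ that sends $a,b$ to $h,k$ would give $km,m'h\in tX$, contrary to our choice. So Lemma~\ref{key} applies, and $\N\in\cT$. Thus all endomorphisms are torsion arrows.

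Next, let $C$ be the free category on two arrows $i\colon0\to1$ and $j\colon1\to0$. We claim that $tC$ is not connected. Otherwise it contains $i(ji)^n$ and $(ji)^{n'}j$ for some $n,n'\ge 0$. Choose $\bar g\colon z\to x$ in $tX$, and map $C$ to $X$ by $i\mapsto k$, $j\mapsto\bar gh$. Then $k(\bar gg)^n$ and $(\bar gg)^{n'}\bar gh$ lie in $tX$, again contrary to our choice.

Now let $U$ be any category, and let $u,v$ be objects in the same component of $tU$. Choose $c\colon u\to v$ in $tU$. Form $U'$ by gluing $C$ to $U$, identifying $0$ with $v$. Collapsing $U$ gives a functor $U'\to C$, which shows that the object $1$ is not in the component of $u$ in $tU'$. The arrow $(ji)c$ lies in $tU'$, because $ji$ is an endomorphism, and it factors through $1$. By Lemma~\ref{key}, every arrow $u\to v$ of $U'$ lies in $tU'$. Collapsing $C$ gives a retraction $U'\to U$, so every arrow $u\to v$ of $U$ lies in $tU$. This is (b).
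\end{proof}

Theorem~\ref{factorial} provides theories of kind (a). The next two propositions provide theories of kinds (c) and (b). For $\cT=\Grpd$, the first is the main result of \cite{BCGT}.

\begin{proposition}\label{skel}
If $\cT$ is monocoreflective and contains $\Grpd$, then $(\cT,\Skel)$ is a pretorsion theory.
\end{proposition}

\begin{proof}
The reflection is $fX=X/{\cong}$, which is skeletal because its isomorphisms are words in isomorphisms of $X$. The inclusions $t(\Skel)\subseteq\Skel$ and $f(\cT)\subseteq\cT$ are clear. Condition (Q) holds because $X$ and $tX$ have the same isomorphisms. For (P), choose a functor $r\colon X\to X$ onto a skeleton, naturally isomorphic to the identity. It factors through $\eta_X$. Hence $\eta_X(g)\in tfX$ implies $r(g)\in tX$. Since $g$ is a composite of $r(g)$ and two isomorphisms, $g\in tX$.
\end{proof}

For a class $\cV$ of groups, let $\cF_\cV$ be the class of categories all of whose endomorphism monoids lie in $\cV$.

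\begin{proposition}\label{variety}
Let $\cV$ be a class of groups. Then $(\SMon,\cF_\cV)$ is a pretorsion theory if and only if $\cV$ is a variety of groups.
\end{proposition}

\begin{proof}
Here $tX$ is the sum of the monoids $\End(x)$. Suppose that $\cV$ is a variety. For a monoid $M$, let $M\to vM$ be the universal homomorphism to a group in $\cV$. Its image generates $vM$ as a group, so it is an epimorphism. Let $Q$ be the pushout of $X$ and $\coprod_xv\End(x)$ over $tX$. It has the same objects as $X$, and is generated by the arrows of $X$ and the inverses of its endomorphisms. An endomorphism of $x$ in $Q$ is therefore a composite of arrows from the strongly connected component of $x$ in $X$ and of their inverses; all these arrows are invertible in $Q$. For $y$ in this component, choose $p_y\colon x\to y$ and $q_y\colon y\to x$ in $X$, with $p_x=1_x$. For every $c\colon y\to y'$ in the component,
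$$p_{y'}^{-1}c\,p_y=(q_{y'}p_{y'})^{-1}(q_{y'}c\,p_y).$$
So $\End_Q(x)$ is a quotient of $v\End(x)$, and $Q\in\cF_\cV$. Hence $X\to Q$ is an epireflection, and (Q) holds. Condition (P) holds because $\eta_X$ is bijective on objects, and the remaining conditions are clear.

Conversely, suppose that we have a pretorsion theory. Then $\cV$ is closed under products and, by Lemma~\ref{natural}, under subgroups. Let $H=G/N$ with $G\in\cV$. Put
$$R=G\times_HG\in\cV,\qquad N_1=N\times1,\qquad N_2=1\times N,$$
so that $R/N_1\cong R/N_2\cong G$ and $R/N_1N_2\cong H$. Let $K_i$ be the monoid on the set $N_i$ with identity $1$ and with $\kappa\kappa'=\kappa$ for $\kappa\neq1$, and let $\gamma_i\colon K_i\to R$ be the inclusion of sets. Form the double sandwich
$$S=S\bigl(S(R,K_1,\gamma_1),K_2,\gamma_2\bigr),$$
with objects $x,p_1,p_2$ and connecting arrows $a_i,b_i$. Let $\varphi\colon S\to H$ be the quotient map on $R=\End(x)$ and send the other generators to $1$. The restriction of $\varphi$ to $\End(p_i)$ factors through the homomorphism to $R/N_i$ given by $\kappa\mapsto1$ and $\kappa b_ira_i\kappa'\mapsto rN_i$. Thus the restriction of $\varphi$ to $tS$ factors through a member of $\cF_\cV$. By (Q), $\varphi$ factors through $\eta_S$.

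The elements of $K_i$ are idempotent, so $\eta_S$ sends them to identities. Hence $\eta_S(\gamma_i\kappa)=\eta_S(a_ib_i)=\eta_S(\gamma_i1)=1$. So $\eta_S$ induces a homomorphism $H\to\End_{fS}(\eta_Sx)$, which is injective because $\varphi$ factors through $\eta_S$. Therefore $H\in\cV$.
\end{proof}

Call a pretorsion theory \emph{non-degenerate} if $\cT\ne\Cat$, $\cF\neq\Cat$ and $\cF\not\subseteq\Mono$.

\begin{corollary}\label{occur}
\begin{enumerate}
\item[(a)] A monocoreflective class $\cT\neq\Cat$ is the torsion class of a non-degenerate theory if and only if $\Grpd\subseteq\cT$ or $\cT=\SMon$.
\item[(b)] An epireflective class $\cF\ne\Cat$ containing $\Disc$ is the torsion-free class of a non-degenerate theory if and only if $\cF=\{X\mid sX\in\cF\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Sufficiency follows from the last two propositions. For necessity, note that $\cT\ne\{\emptyset\}$ by \eqref{orth}, and suppose $\Grpd\not\subseteq\cT$. Then $\cT\subseteq\SMon$. By Lemma~\ref{reflective} and (Q), all units are injective on objects. Since $\cF\neq\Cat$, condition (c) of Theorem~\ref{trichotomy} fails. So does (a), because $t\I$ is discrete and $1_0$ factors through $1$ in $\I$. Hence $\cT$ is componentwise full, and $\cT=\SMon$.

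(b) If $\cT\subseteq\Sym$, then $tsX=tX$, and necessity follows from \eqref{orth}. For sufficiency, apply Theorem~\ref{factorial} to $\cT_0=\Sym$ and $\cF_0=\cF$. The resulting torsion class does not contain $\two$, since $\two\in\cF\setminus\Sym$.
\end{proof}

\section{Trivial objects that are groupoids}

By Lemma~\ref{coreflective}, the monocoreflective classes contained in $\Grpd$ are $\{\emptyset\}$, $\Grpd$ itself, and the classes of all sums of groups taken from a class of groups closed under free products and quotients.

\begin{theorem}\label{groupoids}
The pretorsion theories in $\Cat$ with $\cZ\subseteq\Grpd$ are exactly the following:
\begin{enumerate}
\item[(1)] $(\cT,\Cat)$, with $\cT\subseteq\Grpd$ monocoreflective;
\item[(2)] $(\cT,\Mono)$, with $\cT\subseteq\Grpd$ monocoreflective and different from $\{\emptyset\}$ and $\SGrp$;
\item[(3)] $(\Grpd,\Skel)$;
\item[(4)] $(\SMon,\cF_\cV)$, with $\cV$ a variety of groups;
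\item[(5)] $(\{X\mid fX\in\Grpd\},\cF)$, with $\cF$ an epireflective class of directly finite categories closed under extensions.
\end{enumerate}
\end{theorem}

\begin{proof}
We first check that (2) consists of pretorsion theories; for the other items this has already been done. Here $fX$ is obtained by identifying all objects, and only (P) needs an argument. If $\cT=\Grpd$, it says that $\eta_X$ reflects isomorphisms. Otherwise $\cT\subseteq\SGrp$ and $\Z\notin\cT$. Let $g\colon x\to z$ satisfy $\eta_X(g)\in tfX$. The group $tfX$ lies in the group of units of $fX$, which is $f(\core X)$, and $g$ is invertible. If $x\ne z$, then $c\mapsto\nu(\operatorname{cod}c)-\nu(\operatorname{dom}c)$, with $\nu$ the characteristic function of $\{z\}$, is a functor $X\to\Z$. It induces a surjection $tfX\to\Z$, which is impossible. So $g\in\Aut(x)$. A retraction of the groupoid $\core X$ onto $\Aut(x)$ induces a homomorphism $tfX\to\Aut(x)$ that sends $\eta_X(g)$ to $g$. Hence $g\in tX$.

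Now let $(\cT,\cF)$ be a pretorsion theory with $\cZ\subseteq\Grpd$. If $\cT=\{\emptyset\}$, then $\cF=\Cat$. Otherwise, we go through the cases of Theorem~\ref{trichotomy}.

\emph{First case: $\cT$ is almost factorial.} Let $hk\in tX$, and choose $m\in tX$ with $km\in tX$. Since $tfX$ is a groupoid, $\eta_X(k)=\eta_X(km)\eta_X(m)^{-1}$ lies in $tfX$. By (P), $k\in tX$, and similarly $h\in tX$. So $\cT$ is factorial, and Proposition~\ref{dickson} gives (5).

\emph{Second case: $\cT$ is componentwise full.} Then $\SMon\subseteq\cT$, so all endomorphisms in every $fX$ are invertible. Consequently, $\eta_X$ inverts all arrows of $sX$. If $\cT\neq\SMon$, then $\Grpd\subseteq\cT$, and (P) gives $sX\subseteq tX$. So $\cT$ is $\Sym$ or $\Cat$, and we are in the first case. Suppose $\cT=\SMon$. Since $\two\notin\cT$, we have $f\two\notin\cT$, so $\cF\not\subseteq\Mono$. By \eqref{orth} and Lemma~\ref{reflective}, $\cF=\cF_\cV$, where $\cV$ is the class of monoids in $\cF$. These monoids lie in $\cZ$, so they are groups. Proposition~\ref{variety} gives (4).

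\emph{Third case: $f$ only identifies objects.} The units reflect isomorphisms and $f(\cT)\subseteq\Grpd$, so $\cT\subseteq\Grpd$. If $\cF\subseteq\Mono$, then $\cF=\Mono$. In this case $f\I=\Z$, so \eqref{orth} excludes $\cT=\SGrp$, and we get (2). Suppose $\Disc\subseteq\cF$. By (Q) and Lemma~\ref{reflective}, $\eta_X$ can only identify objects in the same component of the groupoid $tX$. If $\eta_\I$ identifies $0$ and $1$, then $t\I$ is connected, so $\cT=\Grpd$. Moreover, $\eta_X$ then identifies exactly the isomorphic objects, and we get (3). Otherwise $\I\in\cF$. Since functors to $\I$ separate objects, all units are then isomorphisms, and we get (1).
\end{proof}

\begin{corollary}
There are exactly three pretorsion theories with torsion class $\Grpd$. Their torsion-free classes are $\Cat$, $\Mono$ and $\Skel$.
\end{corollary}

\begin{proof}
The torsion classes in (4) and (5) contain categories that are not groupoids. For (5), note that a face contains all split monomorphisms.
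\end{proof}

A category is \emph{conical} if its identities form a face. We write $\cF_1$ and $\cF_{\mathsf{Grp}}$ for $\cF_\cV$ when $\cV$ is the trivial variety and the variety of all groups, respectively.

\begin{corollary}\label{discrete}
A class $\cF$ is the torsion-free class of a pretorsion theory with $\cZ=\Disc$ if and only if $\cF=\Cat$, or $\cF=\cF_1$, or $\cF$ is a class of conical categories that contains $\Disc$ and is closed under products, subcategories and extensions.
\end{corollary}

\begin{proof}
This is the case $\cZ=\Disc$ of the theorem. In (5), the condition $\cF\cap\Grpd=\Disc$ says that $\cF$ contains $\Disc$ and consists of conical categories. The class $\cF=\{X\mid tX\in\Disc\}$ is then closed under all subcategories.
\end{proof}

\section{Existence of all prekernels and precokernels}

In a pretorsion theory, $\cZ$ is closed under retracts \cite{FFG}. Hence a $\cZ$-prekernel of $1_X$ is the same as a monic $\cZ$-coreflection of $X$, and the prekernels of other functors are obtained from these by pullback. The dual holds for precokernels. So all $\cZ$-prekernels and $\cZ$-precokernels exist if and only if $\cZ$ is both monocoreflective and epireflective (cf.\ \cite{GJ}).

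\begin{proposition}\label{five}
The classes that are both monocoreflective and epireflective in $\Cat$ are $\Disc$, $\SGrp$, $\Grpd$, $\SMon$ and $\Cat$.
\end{proposition}

\begin{proof}
These five classes are closed under sums and images. Their reflections invert arrows, identify the objects of each component, or collapse components, and so are epimorphisms. Conversely, let $\cZ\ne\Cat$ be such a class. Then $\Disc\subseteq\cZ\subseteq\Sym$. The class $\cZ$ is closed under regular subobjects, and under free products of monoids, these being images of sums.

Suppose $\cZ\subseteq\Grpd$, and that $\cZ$ is neither $\Disc$ nor $\Grpd$. Then $\cZ\subseteq\SGrp$, and $\cZ$ contains a non-trivial group $G$. Since $\Z$ embeds in $G*G$, we get $\Z\in\cZ$ and $\cZ=\SGrp$.

Suppose $\cZ\not\subseteq\Grpd$. As $\cZ\subseteq\Sym$, some member of $\cZ$ has an endomorphism monoid $M$ that is not a group, and $M\in\cZ$. There is an $e\in M$ with neither a left nor a right inverse: take any non-unit if $M$ is directly finite, and an idempotent $e\neq1$ otherwise. Let $e_1,e_2$ be the copies of $e$ in $M*M$, and let $w\neq1$ be a reduced word commuting with $e_1e_2$. Multiplying a letter by $e$ never gives $1$. So the reduced form of $e_1e_2w$ starts in the first free factor, and that of $we_1e_2$ starts in the same factor as $w$. Thus $w$ starts in the first factor and, symmetrically, ends in the second. Both products are then concatenations, and $w$ is a power of $e_1e_2$. So the centralizer of $e_1e_2$ is isomorphic to $\N$. By Lemma~\ref{natural}, $\N\in\cZ$, and $\SMon\subseteq\cZ$.

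If this inclusion were strict, $\cZ$ would contain $\I$, hence $\I\times\N$. The equalizer of the functors $\I\times\N\to\Z$ that send $(i\to j,n)$ to $n$ and to $j-i$ is $\two$. This contradicts $\cZ\subseteq\Sym$.
\end{proof}

It remains to treat $\cZ=\SMon$. The conditions below have the usual form of the axioms for a Kurosh--Amitsur radical (cf.\ \cite{AW}).

\begin{definition}
A \emph{radical on objects} assigns to each small category $X$ an equivalence relation $\sim_X$ on its objects, in such a way that:
\begin{enumerate}
\item[(R1)] functors preserve $\sim$, and $\sim$ is equality on discrete categories;
\item[(R2)] the full subcategory $X_c$ on any class $c$ of $\sim_X$ has a single $\sim$-class;
\item[(R3)] $\sim$ is equality on $X/{\sim_X}$.
\end{enumerate}
Let $\cT_\sim$ consist of the categories in which every arrow joins equivalent objects, and $\cF_\sim$ of those on which $\sim$ is equality.
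\end{definition}

\begin{proposition}\label{radical}
The assignment ${\sim}\mapsto(\cT_\sim,\cF_\sim)$ is a bijection between radicals on objects and pretorsion theories with $\cZ=\SMon$.
\end{proposition}

\begin{proof}
Let $\sim$ be a radical on objects. By (R1) and (R3), $X\to X/{\sim_X}$ is an epireflection onto $\cF_\sim$; in particular, $\cF_\sim$ determines $\sim$. By (R1) and (R2), $tX=\coprod_cX_c$ is a coreflection onto $\cT_\sim$, and $\sim_{tX}$ coincides with $\sim_X$. This gives (Q). A sum of monoids maps to its discrete category of objects, so it lies in $\cF_\sim$. It follows that $\cT_\sim\cap\cF_\sim=\SMon$, and that this class contains $t(\cF_\sim)$ and $f(\cT_\sim)$. Finally, $\eta_X(g)$ is an endomorphism exactly when $g\in tX$, which is (P).

Conversely, let $\cZ=\SMon$. The faithful functor that identifies all objects of $X$ has codomain in $\cF$, so it factors through $\eta_X$. Hence $\eta_X$ is faithful. By Proposition~\ref{faithful}, $fX=X/{\sim_X}$ for relations that satisfy (R1) and (R3), and $\cF=\cF_\sim$. The subcategory $tfX$ consists of the endomorphisms of $fX$. By (P), $tX=\coprod_cX_c$, so $\cT=\cT_\sim$. By (Q), $\sim_{tX}$ coincides with $\sim_X$. Since $X_c$ is a retract of $tX$, we get (R2).
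\end{proof}

\begin{theorem}\label{semiexact}
The pretorsion theories in $\Cat$ for which every functor has a $\cZ$-prekernel and a $\cZ$-precokernel are exactly the following:
\begin{enumerate}
\item[(1)] the obvious theories $(\cZ,\Cat)$, with $\cZ$ one of $\Disc$, $\SGrp$, $\Grpd$, $\Cat$;
\item[(2)] the theories $(\cT_\sim,\cF_\sim)$, with $\sim$ a radical on objects;
\item[(3)] the theories $(\{X\mid fX\in\Grpd\},\cF)$, with $\cF$ an epireflective class of directly finite categories, closed under extensions, such that $\cF\cap\Grpd$ is $\Disc$, $\SGrp$ or $\Grpd$;
\item[(4)] the three exceptional theories
$$(\Grpd,\Skel),\qquad(\SMon,\cF_1),\qquad(\SMon,\cF_{\mathsf{Grp}}).$$
\end{enumerate}
\end{theorem}

\begin{proof}
We go through the five classes of Proposition~\ref{five}. If $\cZ=\Cat$, then $\cT=\cF=\Cat$. The case $\cZ=\SMon$ is Proposition~\ref{radical}. The other three classes are covered by Theorem~\ref{groupoids}. There, item (2) does not contribute, since $\Disc\not\subseteq\Mono$. In item (4), $\cZ$ consists of the sums of groups in $\cV$, so only the two extreme varieties contribute.
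\end{proof}

\section{Examples}

\subsection{The known theories}
Strong connectedness is a radical on objects, and the corresponding theory is that of Xarez \cite{Xa}. It is also obtained from Theorem~\ref{factorial}, with $\cT_0=\Sym$ and $\cF_0=\SMon$, and it is of all three kinds at once. More generally, take $\cT_0=\Sym$ and any epireflective $\cF_0\supseteq\Disc$. We obtain a pretorsion theory with torsion class $\Sym$, whose torsion-free objects are the categories with all strongly connected components in $\cF_0$.

Each alternative of Theorem~\ref{trichotomy} can also occur alone. The theory $(\Grpd,\Skel)$ satisfies only (c), and $(\SMon,\cF_1)$ satisfies only (b). The theory whose torsion-free objects are all the conical categories satisfies only (a), since $t\N$ and $f\Z$ are trivial.

\subsection{A proper class of theories with discrete trivial objects}
Let $\mu$ be an infinite regular cardinal. Order the free abelian group with basis $(e_\alpha)_{\alpha<\mu}$ by the sign of the last non-zero coordinate, and let $\Lambda_\mu$ be its positive cone. Let $\cF^\mu$ consist of the conical categories $Y$ for which every functor $\Lambda_\mu\to Y$ is constant. This class contains $\Disc$ and is closed under products, subcategories and extensions, so Corollary~\ref{discrete} applies. Clearly $\Lambda_\mu\notin\cF^\mu$.

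Let $\nu<\mu$ be another infinite regular cardinal, and let $\varphi\colon\Lambda_\mu\to\Lambda_\nu$ be a homomorphism. It takes one value on a cofinal set of the $e_\alpha$. For $\alpha<\beta$ in this set, $2e_\alpha\le e_\beta$ forces that value to be $0$. Every element of $\Lambda_\mu$ lies below such an $e_\alpha$, so $\varphi=0$. Thus $\Lambda_\nu\in\cF^\mu\setminus\cF^\nu$, and the theories obtained are pairwise distinct.

\subsection{A theory that is almost factorial but not factorial}\label{exotic}
We construct a pretorsion theory that fails (b) and (c) of Theorem~\ref{trichotomy} and whose torsion class is not factorial.

A \emph{weight} on $X$ is a functor $d\colon X\to(\mathbb R_{\ge0},+)$. The \emph{support} $\supp g$ of an arrow is the set of weights with $d(g)>0$. Call $g\colon x\to z$ \emph{good} if:
\begin{enumerate}
\item[(G1)] there is an arrow $\bar g\colon z\to x$ with $\supp\bar g=\supp g$;
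\item[(G2)] for every $d\in\supp g$ there is an arrow $g_1\colon x\to z$ with $\supp g_1=\supp g$ and $d(g_1)<d(g)$.
\end{enumerate}
Good arrows are closed under composition and are preserved by functors. So the class $\cT$ of categories in which all arrows are good is monocoreflective.

Consider the additive monoid $L=\{0\}\cup\{q\in\mathbb Q\mid q\ge1\}$. The weights on $L$ and on $L\setminus\{1\}$ are the maps $q\mapsto\lambda q$. It follows that $tL=L\setminus\{1\}$. Since $3=1+2$, the class $\cT$ is neither factorial nor componentwise full.

\smallskip
\emph{The class $\cT$ is almost factorial.} Let $g=hk\colon x\to z$ lie in $M=tX$. Let $E$ be the set of arrows of $M$ with codomain $x$ whose support in $M$ contains that of $g$. Define $E'$ in the same way, with arrows of domain $z$. Thus $\bar gg\in E$ and $g\bar g\in E'$. It suffices to show that the subcategory $H$ of $X$ generated by $M$, $kE$ and $E'h$ lies in $\cT$.

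Let $d$ be a weight on $H$. From $(e'h)(ke)=e'ge$ we see that $\delta=d(ke)-d(e)$ and $\delta'=d(e'h)-d(e')$ do not depend on $e\in E$ and $e'\in E'$, and that $\delta+\delta'=d(g)$. If $d(e)>0$, then (G2) gives a parallel $e_1\in E$ with $d(ke)>d(ke_1)\geq0$. If $d(e)=0$, then $d(g)=d(\bar g)=0$. In this case $\delta=d(k\bar gg)$ and $\delta'=d(g\bar gh)$ are non-negative with sum $0$, so $d(ke)=0$. Hence $ke$ and $e$ have the same support in $H$, and so do $e'h$ and $e'$. Now $ke_1$ gives (G2) for $ke$, and $\bar e\,\bar g\,(g\bar gh)$ gives (G1). The arrows $e'h$ are good by symmetry. So $H\in\cT$.

\smallskip
\emph{The torsion-free class.} Let $\Phi X$ be the smallest face of $X$. Functors preserve $\Phi$, and $\Phi\Phi X=\Phi X$. Hence every weight on $\Phi X$ vanishes and $s\Phi X=\Phi X$, so $\Phi X\subseteq tX$ and $\Phi tX=\Phi X$. Let $\cF$ consist of the categories $X$ for which $\Phi X$ has no distinct parallel arrows. Let $fX$ be the quotient of $X$ by the congruence generated by the parallel pairs in $\Phi X$. The image of $\Phi X$ is a face of $fX$, because the functor $X\to\{1,0\}$ defining $\Phi X$ factors through $fX$. Hence $fX\in\cF$, and $f$ is the reflector. Its units are full and bijective on objects, and $\eta_\Z$ is not faithful. Condition (Q) follows from $\Phi tX=\Phi X$, and the inclusions $t(\cF)\subseteq\cF$ and $f(\cT)\subseteq\cT$ are clear.

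For (P), we must show that $P=\eta_X^{-1}(tfX)$ lies in $\cT$. Let $d$ be a weight on $P$, and suppose $aub\in P$, where $u,v$ are parallel arrows of $\Phi X$. Since $\cT$ is almost factorial and $\eta_X$ is full and bijective on objects, there are $m,m'\in P$ with $bm,m'a\in P$. Then
$$d(m')+d(aub)+d(m)=d(m'a)+d(bm)=d(m')+d(avb)+d(m).$$
So $d(aub)=d(avb)$, and every weight on $P$ factors through $tfX$. Thus (G1) and (G2) lift from $tfX$ to $P$, and $(\cT,\cF)$ is a pretorsion theory.

\section{Final remarks. Comparison with the literature}

In the category of preorders, the pretorsion theory of \cite{FF} gives an admissible Galois structure \cite{FFG2}. Admissibility means that the reflector is \emph{semi-left-exact} \cite{CHK}: for every $B\to fX$ with $B\in\cF$, the projection $X\times_{fX}B\to B$ is a reflection. This has no counterpart in $\Cat$.

\begin{proposition}
If $(\cT,\cF)$ is a pretorsion theory in $\Cat$ with $\cT\neq\Cat$ and $\cF\neq\Cat$, then $f$ is not semi-left-exact.
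\end{proposition}

\begin{proof}
We have $\{\emptyset\}\ne\cT\subseteq\Sym$. If $\cF\subseteq\Mono$, then (Q) gives $f\two=\N$. The pullback of $\eta_\two$ along the doubling map $\N\to\N$ is discrete, so its reflection is not $\N$.

Suppose $\Disc\subseteq\cF$. By \eqref{orth}, $\cF$ contains every $Y$ with $sY$ discrete. Given objects $p,q$ of a category $K$, form $X$ by freely adding two objects $\alpha,\omega$ and arrows $\alpha\to p$, $q\to\omega$. The functor from $X$ to the three-element chain shows that $\eta_X$ identifies neither $\alpha$ nor $\omega$ with any other object. The pullback of $\eta_X$ along an arrow $c\colon\eta_X\alpha\to\eta_X\omega$, viewed as a functor $\two\to fX$, has two objects, and its non-identity arrows are those of $X(\alpha,\omega)$ over $c$. It lies in $\cF$. So semi-left-exactness would make
$$K(p,q)=X(\alpha,\omega)\to fX(\eta_X\alpha,\eta_X\omega)$$
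bijective. If some $\eta_K$ is not faithful, this map is not injective for suitable $p,q$. Otherwise $f$ only identifies objects, and since $\cF\ne\Cat$ it identifies the two objects of $\I$. For $K=\I$, the domain of the map is then a singleton and its codomain is infinite.
\end{proof}

\begin{remark}
Characterizations of torsion-free classes by closure under extensions go back to \cite{Di}. They were extended to pointed categories in \cite{JT} and to prenormal categories in \cite{MM}. Proposition~\ref{dickson} is of the same type, with Lemma~\ref{expo} in place of exactness assumptions on the ambient category. Campanini and Cossu \cite{CC} lift torsion theories of groups to atomic monoids, which are directly finite, and more generally lift pretorsion theories along a coreflection. Theorem~\ref{factorial} is close in spirit to their construction, and Kurosh--Amitsur radicals of monoids were studied earlier in \cite{MMS}. The main new point here is the converse, Theorem~\ref{trichotomy}, which constrains every theory in $\Cat$ and makes the lists possible.
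\end{remark}

\begin{remark}
We have classified the theories for which $\cT$ is factorial, or $\cZ\subseteq\Grpd$, or $\cZ=\SMon$. Outside these cases, Theorem~\ref{trichotomy} gives necessary conditions only. In particular, we have no parametrization of all the almost factorial theories, such as that of Example~\ref{exotic}.
\end{remark}

\end{document}
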